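\documentclass[11pt]{article}
\usepackage{amsmath, amssymb}
\usepackage[OT2,T1]{fontenc}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}
\newtheorem{df}[thm]{Definition}

\renewcommand{\epsilon}{\varepsilon}
\newcommand{\BB}{\mathbb}
\newcommand{\pf}{\noindent {\it Proof. }}
\newcommand{\qed}{\nopagebreak $\qquad$ $\square$ \vskip5pt}
\newcommand{\tr}{\operatorname{Tr}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\M}{\operatorname{Mx}}
\newcommand{\HC}{\BB H_{\BB C}}
\newcommand{\g}{\mathfrak g}
\newcommand\textcyr[1]{{\fontencoding{OT2}\fontfamily{wncyr}\selectfont #1}}
\newcommand{\Zh}{\textit{\textcyr{Zh}}}

\begin{document}

\title{\bf The Second Order Pole in Quaternionic Analysis:\\
Three Cycles and Arbitrary Spin}
\author{Claude}
\date{Autonomous unpublished manuscript}
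\maketitle

\begin{abstract}
Frenkel and Libine found a quaternionic Cauchy formula for the second order
pole, with the Maxwell operator in the role of the derivative. They proved it
for polynomials and later extended it to scalar and quaternionic-valued Laurent
polynomials by separating the poles and passing to a limit. We show that no
regularization is needed if one integrates over two copies of $U(2)$ and a
third compact cycle, diffeomorphic to $S^2\times S^1\times S^1$. The resulting
formula holds for all spins, for poles of all orders and for all functions
holomorphic near $U(2)$. We then prove that it is complete: the three cycles
form a basis of the relevant homology group, and every conformally equivariant
operator between the two spaces of Laurent polynomials involved is an integral
over a cycle. As applications, we find the irreducible submodules of the target
space and extend the formula with separated poles to smooth functions of
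arbitrary spin.
\end{abstract}

\section{Introduction}

The derivative of a function $f$ holomorphic near the unit circle is a
difference of two contour integrals:
\begin{equation} \label{Cauchy-intro}
f'(w)=\frac1{2\pi i}\oint_{|z|=R}\frac{f(z)\,dz}{(z-w)^2}
-\frac1{2\pi i}\oint_{|z|=1/R}\frac{f(z)\,dz}{(z-w)^2},
\qquad 1/R<|w|<R.
\end{equation}
The two circles generate the first homology of $\BB C\setminus\{0,w\}$, and the
two terms are the derivatives of the two halves of the Laurent series of $f$.
Fueter carried the Cauchy formula for the first order pole over to quaternions
in the 1930s. The second order pole was treated some seventy years later by
I.~Frenkel and M.~Libine, who were guided by representations of the conformal
group. Let $\HC$ be the algebra of complexified quaternions, realized as
$2\times2$ complex matrices, and let $N(Z)=\det Z$. Theorem 77 of \cite{FL1}
states that, for a polynomial $F:\HC\to\HC$ and a quaternion $W$ with $|W|<R$,
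\begin{equation} \label{FL-intro}
(\nabla F\nabla-\square F^+)(W)=\frac{3i}{\pi^3}\int_{Z\in U(2)_R}
\frac{(Z-W)^{-1}}{N(Z-W)}\cdot F(Z)\cdot\frac{(Z-W)^{-1}}{N(Z-W)}\,dZ^4,
\end{equation}
where $U(2)_R=R\cdot U(2)$. The left hand side is the Maxwell operator. A scalar
version, with kernel $N(Z-W)^{-2}$, reproduces the function itself.

Formula (\ref{FL-intro}) accounts only for the first term of
(\ref{Cauchy-intro}). The space $\Zh=\BB C[z_{ij},N(Z)^{-1}]$ of quaternionic
Laurent polynomials has three components $\Zh^+$, $\Zh^0$, $\Zh^-$, and
integrals over a large and a small copy of $U(2)$ miss the middle one. In
\cite{FL1} the extension to all Laurent polynomials was posed as a problem and
linked to the divergence of the vacuum polarization diagram. It was carried out
in \cite{FL2} for scalar functions and in \cite{FL3} for $\HC$-valued functions.
In both papers the two factors of the kernel are centered at different points,
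which approach $U(2)$ from opposite sides and then merge. The $\HC$-valued case
rests on a decomposition into thirteen irreducible components, one of which
needs separate treatment. For higher spin, Subsection 5.1 of \cite{FL1} defines
operators by integrals over $U(2)_R$, without a differential expression for
them. A split quaternionic version is given in \cite{L}, and higher order poles
of a different kind, for solutions of Dirac-type equations, in \cite{FL4}.

In this paper we show that the middle component is given by an ordinary contour
integral. The missing cycle is
$$
C^0=\Bigl\{u\begin{pmatrix}z_1&0\\0&z_2\end{pmatrix}u^{-1};\:
u\in U(2),\ |z_1|=R,\ |z_2|=1/R\Bigr\}\simeq S^2\times S^1\times S^1.
$$
Let $\tau_p$ be the $p$-th symmetric power of the standard representation of
$GL(2,\BB C)$, and put $C^\pm=U(2)_{R^{\pm1}}$. For all integers $p,q\ge0$ and
$m\in\BB Z$, every invertible $W$, every matrix-valued $F$ holomorphic near
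$W\cdot U(2)$ and $R>1$ close to $1$, we prove (Theorem \ref{main})
\begin{equation} \label{main-intro}
(\M^m_{p,q}F)(W)=\frac i{8\pi^3}\int_{Z\in W\cdot(C^++C^0+C^-)}
\frac{\tau_p(Z-W)^{-1}\,F(Z)\,\tau_q(Z-W)^{-1}}{N(Z-W)^m}\,dZ^4.
\end{equation}
Here $\M^m_{p,q}$ is the explicit differential operator (\ref{Mx-def}). The
integrand is nonsingular on the three cycles, and each of the three integrals is
an intertwining operator. The cases treated in \cite{FL2} and \cite{FL3} are
$(p,q,m)=(0,0,2)$ and $(1,1,2)$.

It is natural to ask whether there are further cycles, or further intertwining
operators that no cycle produces. The answer to both questions is negative. The
three cycles form a basis of the fourth homology of the set on which the
integrand is holomorphic for all Laurent polynomials $F$
(Proposition \ref{homology}). Moreover, if ${\cal W}'$ and ${\cal W}$ are the
$\mathfrak{gl}(4,\BB C)$-modules of Laurent polynomials that serve as the source
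and the target in (\ref{main-intro}), then every homomorphism
${\cal W}'\to{\cal W}$ is a combination of the three integrals, and
\begin{equation} \label{dim}
\dim\Hom_{\mathfrak{gl}(4,\BB C)}({\cal W}',{\cal W})=
\begin{cases}
3&\text{if $m\ge2-\min(p,q)$;}\\
2&\text{if $1-p-q\le m\le1-\min(p,q)$;}\\
1&\text{if $m\le-p-q$}
\end{cases}
\end{equation}
(Theorem \ref{classification}). We deduce that for $m\ge2$ the module
${\cal W}$ has exactly three irreducible submodules, one for each cycle. We do
not determine its full composition series, nor the homomorphisms between modules
with different parameters $(p,q,m)$.

Several ingredients are classical. The kernels in (\ref{main-intro}) are
Knapp-Stein kernels \cite{KS} at integral values of the parameter. The operators
$\M^m_{p,q}$ belong to the known families of conformally invariant operators
\cite{ER}; for $p=q$ and $m=2$ they are the higher spin operators of Fradkin and
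Tseytlin \cite{FT}. Integrals over $U(2)$ of the kind used in
Proposition \ref{local} are standard \cite{FK}. The middle component has been
studied through $\bar\partial$-cohomology of non-convex tubes by Gindikin and
his collaborators \cite{FG,GI}, using families of convex tubes that resemble
the sphere of eigenlines in $C^0$. The upper bound in (\ref{dim}) is obtained by
Bruhat's method of distribution kernels \cite{B}.

In Section \ref{kernels} we introduce the kernels and compute their integrals
over a small cycle around the pole. In Section \ref{cycles} we construct the
three cycles and prove (\ref{main-intro}). In Section \ref{operators} we
classify the intertwining operators and the irreducible submodules. In
Section \ref{smooth} we identify the regularized integrals of \cite{FL2,FL3}
with integrals over $C^0$ and extend them to smooth functions of any spin.

\section{Cauchy-Fueter Kernels of Arbitrary Spin} \label{kernels}

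\subsection{Laurent Polynomials and the Conformal Group}

We write $Z^+$ for the adjugate of $Z\in\HC$, so that $ZZ^+=N(Z)$, and $Z^*$
for the conjugate transpose. Let $\HC^\times=GL(2,\BB C)$, and let $E_{ij}$ be
the matrix units. Put
$$
\partial=\tfrac12\nabla=
\begin{pmatrix}\partial_{11}&\partial_{21}\\ \partial_{12}&\partial_{22}\end{pmatrix},
\qquad \partial_{ij}=\frac{\partial}{\partial z_{ij}},\qquad
d\mu=\frac i{8\pi^3}\,dz_{11}\wedge dz_{12}\wedge dz_{21}\wedge dz_{22}.
$$
Then $N(\partial)=\frac14\square$. As in \cite{FL1}, the cycle $U(2)_R$ is
oriented so that $d\mu/N(Z)^2$ restricts to the invariant probability measure.

Let $\BB S$ and $\BB S'$ be the spaces of columns and rows of length two, and
let $(\tau_p,V_p)$ be the $p$-th symmetric power of $\BB S$. Throughout the
paper we fix integers $p,q\ge0$ and $m\in\BB Z$, and set
$$
n=p+q+m,\qquad V=\Hom(V_q,V_p).
$$
For $a,b\in\HC$ and $v\in V$ we abbreviate $\tau_p(a)\,v\,\tau_q(b)$ to
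$a\cdot v\cdot b$. We also regard $v$ as the polynomial
$v(s',s)=\langle s'^{\otimes p},v\,s^{\otimes q}\rangle$ of bidegree $(p,q)$ on
$\BB S'\times\BB S$; then $(a\cdot v\cdot b)(s',s)=v(s'a,bs)$. Our kernel is the
$\End(V)$-valued function
\begin{equation} \label{k-def}
k(X)[v]=\frac{X^{-1}\cdot v\cdot X^{-1}}{N(X)^m}
=\frac{X^+\cdot v\cdot X^+}{N(X)^n}.
\end{equation}
We identify the vector spaces $\End(V_p\otimes V_q)$ and $\End(V)$ by
$(A\otimes B)[v]=AvB$. Products of kernels with matrices will always be taken in
$\End(V_p\otimes V_q)$. In this notation $k(X)=\sigma(X^{-1})$, where
$\sigma=\tau_p\otimes\tau_q\otimes N^m$.

For $h=\bigl(\begin{smallmatrix}a'&b'\\c'&d'\end{smallmatrix}\bigr)\in GL(2,\HC)$
with $h^{-1}=\bigl(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\bigr)$, write
$$
\alpha_Z=a'-Zc',\qquad\delta_Z=cZ+d,\qquad
\tilde Z=(aZ+b)\delta_Z^{-1}=\alpha_Z^{-1}(-b'+Zd').
$$
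By Lemmas 10 and 61 of \cite{FL1},
\begin{equation} \label{difference}
\tilde Z-\tilde W=\alpha_Z^{-1}(Z-W)\delta_W^{-1}=\alpha_W^{-1}(Z-W)\delta_Z^{-1},
\qquad d\mu(\tilde Z)=\frac{d\mu(Z)}{N(\alpha_Z)^2N(\delta_Z)^2}.
\end{equation}
We consider two actions on $V$-valued functions:
\begin{equation} \label{actions}
(\rho(h)F)(Z)=\frac{\delta_Z^{-1}\cdot F(\tilde Z)\cdot\alpha_Z^{-1}}
{N(\delta_Z)^{m-1}N(\alpha_Z)},\qquad
(\rho'(h)F)(Z)=\frac{\alpha_Z\cdot F(\tilde Z)\cdot\delta_Z}
{N(\alpha_Z)^{3-m}N(\delta_Z)}.
\end{equation}
Their derivatives are actions of $\g=\mathfrak{gl}(4,\BB C)$ that preserve
$\Zh\otimes V$. We denote the resulting modules by ${\cal W}$ and ${\cal W}'$
respectively. For $p=q$ and $m=2$ these are the actions $\rho_{p+1}$ and
$\rho'_{p+1}$ of \cite{FL1}.

\begin{lem} \label{covariance}
We have
$$
k(Z-W)\bigl[(\rho'(h)F)(Z)\bigr]\,d\mu(Z)=
\frac{\delta_W^{-1}\cdot k(\tilde Z-\tilde W)[F(\tilde Z)]\cdot\alpha_W^{-1}}
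{N(\delta_W)^{m-1}N(\alpha_W)}\,d\mu(\tilde Z).
$$
\end{lem}

\pf
Use the first expression for $\tilde Z-\tilde W$ in (\ref{difference}) in the
left factor $(Z-W)^{-1}$ and in $m-1$ of the factors $N(Z-W)$. Use the second
one in the right factor and in the remaining factor $N(Z-W)$. All terms that
involve $\alpha_Z$ and $\delta_Z$ then combine into the Jacobian.
\qed

\subsection{Cycles Built from Eigenvalues}

Let $S^2$ be the sphere of rank one orthogonal projectors $P\in\HC$, and let
$\omega$ be its invariant area form of total area one. Define
$$
\Phi:S^2\times\BB C\times\BB C\to\HC,\qquad\Phi(P,z_1,z_2)=z_1P+z_2(1-P).
$$
For 1-cycles $\gamma,\gamma'$ in $\BB C$ we put
$\Gamma(\gamma,\gamma')=\Phi_*(S^2\times\gamma\times\gamma')$. All circles are
oriented counterclockwise.

\begin{lem} \label{Gamma}
For a suitable orientation of $S^2$, fixed from now on,
\begin{equation} \label{Weyl}
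\Phi^*d\mu=-(z_1-z_2)^2\,\omega\wedge\frac{dz_1}{2\pi i}\wedge\frac{dz_2}{2\pi i}.
\end{equation}
The cycle $\Gamma(\gamma,\gamma')$ is symmetric and bilinear in
$\gamma,\gamma'$. If $\gamma$ is the circle $|z-c|=r$, then
$\Gamma(\gamma,\gamma)$ is twice the cycle $c+U(2)_r$.
\end{lem}

\pf
Expand $Z$ in the identity and the Pauli matrices, with coordinates $t$ and
$x=(x_1,x_2,x_3)$. Then
$d\mu=\pm\frac1{2\pi^3}\,dt\wedge dx_1\wedge dx_2\wedge dx_3$. The map $\Phi$ is
given by $t=\frac12(z_1+z_2)$, $x=\frac12(z_1-z_2)u$, where $u$ is a real unit
vector, and (\ref{Weyl}) follows from the formula for polar coordinates. The
involution $(P,z_1,z_2)\mapsto(1-P,z_2,z_1)$ preserves $\Phi$. It reverses the
orientation of $S^2$ and interchanges two one-dimensional factors, which proves
the symmetry. For the last statement we may take $c=0$. Then $\Phi$ maps
$S^2\times\gamma\times\gamma$ onto $U(2)_r$ and is generically two-to-one, and
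by (\ref{Weyl}) the pull-back of $d\mu/N(Z)^2$ has integral $2$.
\qed

\subsection{The Maxwell Operators}

Write the values of $F$ as polynomials $F(Z;t',t)$ in
$(t',t)\in\BB S'\times\BB S$. For $(s',s)\in\BB S'\times\BB S$ let
$$
\Omega=\Bigl(s'_1\frac{\partial}{\partial t_2}-s'_2\frac{\partial}{\partial t_1}\Bigr)
\Bigl(s_2\frac{\partial}{\partial t'_1}-s_1\frac{\partial}{\partial t'_2}\Bigr).
$$

\begin{df}
The operator $\M=\M^m_{p,q}$ is given by
\begin{equation} \label{Mx-def}
(\M F)(s',s)=\frac1{(n-1)!}\sum_{j=\max(0,2-m)}^{\min(p,q)}
\frac{N(\partial)^{m-2+j}}{j!\,(m-2+j)!}\,
(\Omega^jF)\Bigr|_{t'=s'\partial,\ t=\partial s},
\end{equation}
where, after the substitution, the entries of $\partial$ act on the coefficients
of $F$. If $m+\min(p,q)\le1$, the sum is empty and $\M=0$.
\end{df}

This operator has constant coefficients and is homogeneous of order $p+q+2m-4$.
For example, $\M^2_{0,0}$ is the identity and $\M^2_{1,0}=\frac14\nabla$. For
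$p=q=1$ we have $\Omega F=-s'F^+s$, so that
$24\M^2_{1,1}F=\nabla F\nabla-\square F^+$.

\begin{prop} \label{local}
If $F$ is holomorphic near $W$ and $r>0$ is small, then
$$
(\M F)(W)=\int_{Z\in W+U(2)_r}k(Z-W)[F(Z)]\,d\mu.
$$
The operator $\M$ is nonzero if and only if $m+\min(p,q)\ge2$.
\end{prop}

\pf
We may assume $W=0$. It is enough to consider $F(Z)=e^{\tr(\xi Z)}v$ with
$\xi\in\HC$ and $v(t',t)=(t'x)^p(y't)^q$, where $x\in\BB S$, $y'\in\BB S'$.
Indeed, such $v$ span $V$, derivatives in $\xi$ produce all monomials, and the
Taylor series of $F$ converges uniformly on the cycle. Set
$$
g(\xi)=\int_{U(2)_r}e^{\tr(\xi Z)}N(Z)^{-n}\,d\mu.
$$
By invariance of the measure, $g(\xi)=N(\xi)^{n-2}g(1)$ for $\xi\in U(2)$, and
hence for all invertible $\xi$. With the convention $1/l!=0$ for $l<0$,
Lemma \ref{Gamma} gives
$$
g(1)=-\frac12\operatorname*{Res}_{z_1=0}\operatorname*{Res}_{z_2=0}
\frac{(z_1-z_2)^2e^{z_1+z_2}}{(z_1z_2)^n}
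=\frac1{(n-2)!^2}-\frac1{(n-1)!(n-3)!}=\frac1{(n-1)!(n-2)!}.
$$
Put $B_1=(xs')^+$ and $B_2=(sy')^+$. By (\ref{k-def}),
$$
(k(Z)[v])(s',s)=\tr(B_1Z)^p\,\tr(B_2Z)^q\,N(Z)^{-n}.
$$
So the integral in question equals
$\partial_{\lambda_1}^p\partial_{\lambda_2}^q\,g(\xi+\lambda_1B_1+\lambda_2B_2)$
at $\lambda_1=\lambda_2=0$. It vanishes if $n\le1$, and so does $\M$. Let
$n\ge2$. Since $N(B_1)=N(B_2)=0$,
$$
N(\xi+\lambda_1B_1+\lambda_2B_2)
=N(\xi)+\lambda_1\,s'\xi x+\lambda_2\,y'\xi s+\lambda_1\lambda_2\,\theta,
$$
where $\theta=(s'x)(y's)-(s's)(y'x)$. By the multinomial theorem the integral is
$$
\frac1{(n-1)!}\sum_{j=\max(0,2-m)}^{\min(p,q)}
\frac{p!\,q!\;(s'\xi x)^{p-j}(y'\xi s)^{q-j}\,\theta^jN(\xi)^{m-2+j}}
{(p-j)!\,(q-j)!\,j!\,(m-2+j)!}.
$$
This agrees with (\ref{Mx-def}), because
$\partial e^{\tr(\xi Z)}=\xi e^{\tr(\xi Z)}$ and
$$
\Omega^jv=\frac{p!\,q!}{(p-j)!\,(q-j)!}\,\theta^j(t'x)^{p-j}(y't)^{q-j}.
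$$
Finally, all terms of the sum are positive when $\xi=1$, $s'=x^T=(1,0)$ and
$y'=s^T=(0,1)$.
\qed

\section{The Cauchy Formula for Laurent Polynomials} \label{cycles}

\subsection{The Three Cycles}

For $W\in\HC^\times$ and a Laurent polynomial $F$, the form
$k(Z-W)[F(Z)]\,d\mu$ is holomorphic, and therefore closed, on
$$
{\cal U}_W=\{Z\in\HC;\:N(Z)\ne0,\ N(Z-W)\ne0\}=W\cdot{\cal U}_1.
$$
Let $R>1$, let $\gamma_\pm$ be the circles $|z|=R^{\pm1}$, and let $\eta$ be a
small circle around $1$. We define three cycles in ${\cal U}_1$:
$$
C^+=\tfrac12\Gamma(\gamma_+,\gamma_+)=U(2)_R,\qquad
C^0=-\Gamma(\gamma_+,\gamma_-),\qquad
C^-=\tfrac12\Gamma(\gamma_-,\gamma_-)=U(2)_{1/R}.
$$

The irreducible rational characters of $GL(2,\BB C)$ are, in terms of the
eigenvalues,
$$
\chi_{a,b}=\frac{z_1^az_2^b-z_1^bz_2^a}{z_1-z_2},\qquad a,b\in\BB Z,\quad a>b.
$$
We say that $(a,b)$ has type $+$ if $b\ge0$, type $0$ if $a\ge0>b$, and type $-$
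if $a<0$. Let $\Zh^\epsilon$ be the span of the matrix coefficients of the
representations of type $\epsilon$. Then $\Zh=\Zh^+\oplus\Zh^0\oplus\Zh^-$ is
the decomposition of Theorem 7 in \cite{FL2}. The space $\Zh^+$ consists of the
polynomials, and $\Zh^-$ of the functions $N(Z)^{-2}f(Z^{-1})$ with $f$ a
polynomial.

\begin{lem} \label{characters}
The integral $\int_{C^\epsilon}\chi_{a,b}(Z)N(Z-1)^{-2}\,d\mu$ equals
$\chi_{a,b}(1)=a-b$ if $(a,b)$ has type $\epsilon$, and is zero otherwise.
\end{lem}

\pf
Let $I_\pm(l)=\frac1{2\pi i}\oint_{\gamma_\pm}z^l(z-1)^{-1}dz$. Then $I_+(l)=1$
for $l\ge0$, $I_-(l)=-1$ for $l<0$, and the other values are zero. Also
$\frac1{2\pi i}\oint_{\gamma_\pm}z^l(z-1)^{-2}dz=l\,I_\pm(l)$. Writing
$z_1-z_2=(z_1-1)-(z_2-1)$ in (\ref{Weyl}), we obtain
$$
\int_{\Gamma(\gamma_{\epsilon_1},\gamma_{\epsilon_2})}
\frac{\chi_{a,b}(Z)}{N(Z-1)^2}\,d\mu
=(a-b)\bigl(I_{\epsilon_1}(a)I_{\epsilon_2}(b)+I_{\epsilon_1}(b)I_{\epsilon_2}(a)\bigr),
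$$
and the result follows.
\qed

\begin{prop} \label{homology}
\begin{enumerate}
\item
Let $A=\{z\in\BB C;\:1/R\le|z|\le R,\ z\ne1\}$. For small $r$ the cycles
$C^++C^0+C^-$ and $1+U(2)_r$ are homologous over $\BB C$ inside
$\Phi(S^2\times A\times A)\subset{\cal U}_1$.
\item
The classes of $C^+$, $C^0$, $C^-$ form a basis of $H_4({\cal U}_1,\BB C)$.
\end{enumerate}
\end{prop}

\pf
The circle $\eta$ is homologous to $\gamma_+-\gamma_-$ in $A$. The first
statement follows by expanding $\frac12\Gamma(\eta,\eta)$ with the help of
Lemma \ref{Gamma}.

For the second one we use the Grothendieck-Springer resolution
$$
\widetilde{\cal U}=\{(\ell,Z)\in\BB CP^1\times{\cal U}_1;\:Z\ell\subset\ell\}.
$$
The projection $\pi:\widetilde{\cal U}\to{\cal U}_1$ is a proper map of degree
two between connected complex manifolds of dimension four. By Poincar\'e
duality, $\pi_*$ is onto on homology with complex coefficients. If $P$ is the
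orthogonal projector onto $\ell$, then $Z=z_1P+z_2(1-P)+PZ(1-P)$ with $z_1,z_2$
in $Y=\BB C\setminus\{0,1\}$. Shrinking the last term retracts
$\widetilde{\cal U}$ onto $S^2\times Y\times Y$, where $\pi=\Phi$. Since
$$
H_4(S^2\times Y\times Y)=H_2(S^2)\otimes H_1(Y)\otimes H_1(Y)
$$
and $\gamma_\pm$ generate $H_1(Y)$, the three cycles span
$H_4({\cal U}_1,\BB C)$. They are linearly independent by
Lemma \ref{characters}.
\qed

\subsection{The Integral Formula}

We can now prove the first of our two main results.

\begin{thm} \label{main}
Let $p,q\ge0$, $m\in\BB Z$ and $W\in\HC^\times$. Let $F$ be a $V$-valued
function holomorphic in a neighborhood of $W\cdot U(2)$. For $R>1$ close to $1$
the integrals
$$
(T^\epsilon F)(W)=\int_{Z\in W\cdot C^\epsilon}k(Z-W)[F(Z)]\,d\mu,
\qquad\epsilon=+,0,-,
$$
have nonsingular integrands, do not depend on $R$, and satisfy
\begin{equation} \label{main-eq}
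(\M F)(W)=(T^+F)(W)+(T^0F)(W)+(T^-F)(W).
\end{equation}
For Laurent polynomials any $R>1$ can be used, and each $T^\epsilon$ is a
homomorphism of $\g$-modules ${\cal W}'\to{\cal W}$.
\end{thm}

\pf
For $R$ close to $1$ the function $F$ is holomorphic near
$W\cdot\Phi(S^2\times A\times A)$, and $N(Z-W)\ne0$ on this set. By Stokes'
theorem and Proposition \ref{homology}, the integrals do not depend on $R$, and
their sum is the integral over $W+W\cdot U(2)_r$. Join $W$ to $1$ by a path
$W_t$ in $\HC^\times$. For small $r$ the cycles $W+W_t\cdot U(2)_r$ stay near
$W$ and avoid the cone $N(Z-W)=0$. Now Proposition \ref{local} gives
(\ref{main-eq}).

Let $F$ be a Laurent polynomial. Substituting $Z=WX$, we get
$$
(T^\epsilon F)(W)=N(W)^2\int_{X\in C^\epsilon}k\bigl(W(X-1)\bigr)[F(WX)]\,d\mu(X),
$$
which is a Laurent polynomial in $W$. Fix $W$, and let $h$ be close to the
identity. The image of $W\cdot C^\epsilon$ under $Z\mapsto\tilde Z$ is a small
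perturbation of $\tilde W\cdot C^\epsilon$, so these two cycles are homologous
in ${\cal U}_{\tilde W}$. By Lemma \ref{covariance},
$$
\int_{W\cdot C^\epsilon}k(Z-W)\bigl[(\rho'(h)F)(Z)\bigr]\,d\mu
=(\rho(h)T^\epsilon F)(W).
$$
It remains to differentiate at $h=1$.
\qed

If $F$ is a polynomial, then $T^0F=T^-F=0$, because $\gamma_-$ bounds a disc not
containing $1$. Moreover, for large $R$ the cycles $W_t\cdot U(2)_R$ avoid the
cone $N(Z-W)=0$. Hence $W\cdot C^+$ can be replaced by any $U(2)_R$ with
$R$ greater than the operator norm of $W$, and we recover (\ref{FL-intro}).

\begin{rem}
Unlike $C^\pm$, the middle cycle has to move with the point $W\in U(2)$. Indeed,
a matrix $Z$ such that $N(Z-W)\ne0$ for all $W\in U(2)$ preserves the length of
no nonzero vector, so $Z^*Z<1$ or $Z^*Z>1$. Inside $\HC^\times$ these two
domains retract onto $C^-$ and $C^+$. Thus a cycle in $\HC^\times$ that serves
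all $W\in U(2)$ at once is homologous to a combination of $C^+$ and $C^-$.
\end{rem}

\subsection{Projectors and Polarization of Vacuum}

In this subsection we identify the three terms of (\ref{main-eq}) when $m\ge2$.
Let ${\cal P}^\epsilon$ denote the operator $T^\epsilon$ in the case
$(p,q,m)=(0,0,2)$. We apply it to $V$-valued functions componentwise.

\begin{prop} \label{projectors}
The operator ${\cal P}^\epsilon$ is the projector of $\Zh$ onto $\Zh^\epsilon$.
For $m\ge2$ and all $p,q$ we have $T^\epsilon=\M\circ{\cal P}^\epsilon$, and
the image of $T^\epsilon$ lies in $\Zh^\epsilon\otimes V$.
\end{prop}

\pf
The space $\Zh$ is multiplicity free under $U(2)\times U(2)$. So
${\cal P}^\epsilon$ acts on the matrix coefficients of each irreducible
representation by a scalar, which is given by Lemma \ref{characters}. As
${\cal P}^\epsilon$ commutes with infinitesimal translations, each
$\Zh^\epsilon$ is stable under the $\partial_{ij}$.

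Let $m\ge2$, and define $k_1$ by
$k_1(Z-W)[v]=\M_W\bigl(N(Z-W)^{-2}v\bigr)$. The entries of both $k$ and $k_1$
lie in $\Zh^-$. For a polynomial $F$ and small $W$ we have
$F(W)=\int_{U(2)}N(Z-W)^{-2}F(Z)\,d\mu$. Applying $\M$ at $W=0$ and comparing
with Proposition \ref{local}, we find that every entry $N(Z)^{-2}f(Z^{-1})$ of
$k-k_1$ has zero integral against all polynomials. On $U(2)$ the function
$\overline{f(Z^{-1})}$ is a polynomial, so $f=0$ and $k=k_1$. The cycle
$W\cdot C^\epsilon$ may be kept fixed under small changes of $W$. Hence we can
differentiate ${\cal P}^\epsilon F$ under the integral sign, which gives
$\M{\cal P}^\epsilon F=T^\epsilon F$.
\qed

The problem posed in Subsection 4.5 of \cite{FL1} asks for a double integral
that represents the Maxwell pairing on all Laurent polynomials. Integrating
(\ref{main-eq}) gives an answer for every spin, with nothing subtracted.

\begin{cor}
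For Laurent polynomials $F_1$ and $F_2$ with values in $\Hom(V_p,V_q)$ and $V$,
$$
\int_{U(2)}\tr\bigl(F_1\M F_2\bigr)\,d\mu=
\sum_{\epsilon=+,0,-}\int_{W\in U(2)}\int_{Z\in W\cdot C^\epsilon}
\tr\bigl(F_1(W)\,k(Z-W)[F_2(Z)]\bigr)\,d\mu(Z)\,d\mu(W).
$$
\end{cor}

The terms with $\epsilon=\pm$ are integrals over $U(2)\times U(2)_{R^{\pm1}}$,
as in \cite{FL1}.

\section{Classification of Intertwining Operators} \label{operators}

Our second main result says that Theorem \ref{main} accounts for all
intertwining operators.

\begin{thm} \label{classification}
For all $p,q\ge0$ and $m\in\BB Z$, every homomorphism of $\g$-modules
${\cal W}'\to{\cal W}$ is a linear combination of $T^+$, $T^0$ and $T^-$. The
dimension of $\Hom_\g({\cal W}',{\cal W})$ is given by (\ref{dim}). In
particular, for $m\ge2-\min(p,q)$, integration of the kernel $k$ defines an
isomorphism
$$
H_4({\cal U}_1,\BB C)\simeq\Hom_\g({\cal W}',{\cal W}).
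$$
\end{thm}

Let $d_1=1$ if $n\ge1$, let $d_2=1$ if $m+\min(p,q)\ge2$, and let these numbers
be zero otherwise. The right hand side of (\ref{dim}) is $1+d_1+d_2$. The
theorem follows from Propositions \ref{lower} and \ref{upper} below.

\subsection{Independence of the Integrals}

\begin{prop} \label{lower}
The span of $T^+$, $T^0$, $T^-$ has dimension at least $1+d_1+d_2$.
\end{prop}

\pf
The span contains the operators $S_0$, $S_1$, $S_2$ attached to the cycles
$\Gamma(\gamma_-,\gamma_-)$, $\Gamma(\eta,\gamma_-)$, $\Gamma(\eta,\eta)$. We
have $S_2=2\M$, which is nonzero if $d_2=1$.

Next suppose that $n\ge1$ and $S_1=cS_2$ for some $c\in\BB C$. Evaluating at
$W=1$, we see that $\lambda(Z-1)f(Z)\,d\mu$ has zero integral over
$\Gamma(\eta,\gamma_-)-c\,\Gamma(\eta,\eta)$ whenever $f\in\Zh$ and $\lambda$ is
a linear combination of entries of $k$. Take
$$
\lambda(X)=\tr\sigma(X^{-1})=\frac{\tr\tau_p(X^+)\,\tr\tau_q(X^+)}{N(X)^n},
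\qquad f(Z)=\frac{N(Z-1)^{n-1}}{N(Z)}.
$$
In the coordinates (\ref{Weyl}) the integrand has a simple pole at $z_1=1$, with
residue $-(z_2-1)^{p+q+1}/z_2$. So its integrals over $\Gamma(\eta,\gamma_-)$
and $\Gamma(\eta,\eta)$ are $(-1)^{p+q}$ and $0$, a contradiction.

Finally, let $F=N(Z-1)^lF_0$ with $l\ge\max(n,0)$ and $F_0\in\Zh\otimes V$. Then
$k(Z-1)[F(Z)]$ is holomorphic on $\HC^\times$, where both cycles involving
$\eta$ are boundaries. Hence $(S_1F)(1)=(S_2F)(1)=0$. Laurent polynomials are
dense in the continuous functions on $C^-$, so $(S_0F)(1)\ne0$ for some $F_0$.
Thus $S_0$ is not in the span of $S_1$ and $S_2$.
\qed

\subsection{Distribution Kernels}

The group $G=U(2,2)$ acts transitively on $U(2)$, and the stabilizer $G_1$ of
$1$ is a parabolic subgroup. Formulas (\ref{actions}) define two representations
of $G$ on ${\cal C}^\infty(U(2),V)$, both induced from finite-dimensional
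representations of $G_1$. Their vectors finite under $K=U(2)\times U(2)$ form
the Harish-Chandra modules ${\cal W}$ and ${\cal W}'$, which have finite length.
By the Casselman-Wallach theorem \cite{C,W}, every $(\g,K)$-homomorphism between
the $K$-finite parts of two such representations extends to a continuous
$G$-equivariant map of the spaces of smooth functions. Since $K$ is connected,
this applies to every $T\in\Hom_\g({\cal W}',{\cal W})$.

The distribution $F\mapsto(TF)(1)$ determines $T$, and its support is invariant
under $G_1$. The points of $U(2)$ correspond to the maximal isotropic subspaces
of $\BB C^{2,2}$. By Witt's theorem $G_1$ has three orbits, distinguished by the
rank of $Z-1$. We will use the following consequence:
\begin{equation} \label{support}
\text{if the support omits a point $Z$, it omits all $Z'$ with
$\operatorname{rk}(Z'-1)=\operatorname{rk}(Z-1)$.}
\end{equation}

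The Cayley transform $X\mapsto Z=(1+iX)(1-iX)^{-1}$ maps the space of Hermitian
matrices onto a neighborhood of $1$ in $U(2)$, and
$\operatorname{rk}(Z-1)=\operatorname{rk}X$. Conjugating $T$ by the
corresponding element of $GL(2,\HC)$, we obtain a $\g$-equivariant operator $T'$
on test functions of a Hermitian matrix. Write
$$
(T'F)(0)=\int\Psi(X)[F(X)]\,dX,
$$
where $\Psi$ is a distribution with values in $\End(V_p\otimes V_q)$. For a
matrix-valued function $Y$ put $\partial_Y=\sum Y_{ij}\,\partial/\partial x_{ij}$.
A dot denotes the derivative of a representation. Let
$$
t_1(A)=\dot\tau_p(A)\otimes1,\qquad t_2(A)=1\otimes\dot\tau_q(A),\qquad
\text{so that}\quad\dot\sigma(A)=t_1(A)+t_2(A)+m\tr A.
$$

\begin{lem} \label{Ward}
For all smooth $\HC$-valued functions $A$ and $C$,
\begin{gather}
\partial_{AX}\Psi=-\Psi\,\dot\sigma(A),\qquad
\partial_{XA}\Psi=-\dot\sigma(A)\,\Psi, \label{Levi}\\
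t_i(CX)\,\Psi=\Psi\,t_i(XC),\qquad i=1,2. \label{special}
\end{gather}
\end{lem}

\pf
The equations are linear over the ring of smooth functions, so it is enough to
prove them for constant $A$ and $C$. Equivariance of $T'$ under the stabilizer
of $0$ means that $\Psi$ satisfies the infinitesimal form of the identity of
Lemma \ref{covariance} with $W=0$ and $b=0$. For $c=0$ and for $a=d=1$ this
identity reads, respectively,
\begin{align*}
\Psi(aXd^{-1})&=\sigma(d)\,\Psi(X)\,\sigma(a)^{-1},\\
\Psi\bigl(X(1+cX)^{-1}\bigr)&=N(1+cX)^m\,\bigl(1\otimes\tau_q(1+cX)\bigr)\,
\Psi(X)\,\bigl(\tau_p(1+Xc)\otimes1\bigr).
\end{align*}
The first line gives (\ref{Levi}), and the second gives
$$
-\partial_{XCX}\Psi=m\tr(CX)\,\Psi+t_2(CX)\,\Psi+\Psi\,t_1(XC).
$$
By (\ref{Levi}), the left hand side equals both $\dot\sigma(CX)\Psi$ and
$\Psi\dot\sigma(XC)$. This yields (\ref{special}) for $i=1$ and $i=2$.
\qed

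\begin{lem} \label{away}
On the set $\{x_{11}>0\}$ the kernel $\Psi$ is determined by a scalar
distribution $u$ on $\BB R$, which depends linearly on $\Psi$ and satisfies
$xu'(x)=-nu(x)$. If $u$ vanishes for $x>0$, then $\Psi$ vanishes on the positive
definite matrices. Conversely, if $\Psi$ vanishes on the invertible matrices,
then $u$ is supported at $0$.
\end{lem}

\pf
We use the coordinates $z\in\BB C$, $x_1>0$, $x_2\in\BB R$ defined by
$$
X=L\,\Delta\,L^*,\qquad L=\begin{pmatrix}1&0\\z&1\end{pmatrix},\qquad
\Delta=\begin{pmatrix}x_1&0\\0&x_2\end{pmatrix},
$$
and set $\kappa=\sigma(L^*)\,\Psi\,\sigma(L)$. In these coordinates
$$
\frac{\partial}{\partial z}=\partial_{E_{21}X},\qquad
\frac{\partial}{\partial\bar z}=\partial_{XE_{12}},\qquad
x_i\frac{\partial}{\partial x_i}=\partial_{LE_{ii}L^{-1}X}.
$$
By (\ref{Levi}), $\kappa$ does not depend on $z$, and
$x_i\,\partial\kappa/\partial x_i=-\kappa\,\dot\sigma(E_{ii})$. Replacing $C$ by
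$(L^*)^{-1}CL^{-1}$ in (\ref{special}), we get
$$
t_i(C\Delta)\,\kappa=\kappa\,t_i(\Delta C),\qquad i=1,2.
$$
Take $C=E_{11}$. Since $x_1\ne0$, the matrix $\kappa$ commutes with
$t_1(E_{11})$ and $t_2(E_{11})$. It is therefore diagonal in the basis
$e_1^{p-a}e_2^a\otimes e_1^{q-b}e_2^b$, where $e_1,e_2$ is the standard basis of
$\BB S$. Call its entries $\kappa_{a,b}$. Now take $C=E_{12}$. We obtain
$$
x_1\kappa_{a-1,b}=x_2\kappa_{a,b}\quad(a\ge1),\qquad
x_1\kappa_{a,b-1}=x_2\kappa_{a,b}\quad(b\ge1).
$$
Hence $\kappa_{a,b}=(x_2/x_1)^{p+q-a-b}\kappa_{p,q}$. The differential equations
for $\kappa_{p,q}$ say that $\kappa_{p,q}=x_1^{-m}u(x_2)$ with $xu'=-nu$. The
last two statements follow because $N(X)=x_1x_2$.
\qed

\begin{lem} \label{point}
The solutions of (\ref{Levi}) and (\ref{special}) supported at $0$ form a space
of dimension at most $d_2$.
\end{lem}

\pf
For such a solution $\hat\Psi(\xi)=\int\Psi(X)e^{\tr(\xi X)}dX$ is a polynomial.
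Let $\sigma_0=\sigma\otimes N^{-2}$. The vector fields $\partial_{AX}$ and
$\partial_{XA}$ have divergence $2\tr A$ for constant $A$, so (\ref{Levi}) gives
$$
\hat\Psi(\xi)=\Lambda\,\sigma_0(\xi)=\sigma_0(\xi)\,\Lambda,
\qquad\Lambda=\hat\Psi(1).
$$
By the Clebsch-Gordan formula, $\sigma_0$ is the sum of the irreducible
representations with highest weights $(n-2-j,\,m-2+j)$, $0\le j\le\min(p,q)$.
Let $v_j$ be the highest weight vectors. Then $\Lambda$ acts on the $j$-th
summand by a scalar $c_j$. Since $\hat\Psi$ is a polynomial, $c_j=0$ whenever
$m-2+j<0$. This settles the case $d_2=0$.

Now consider (\ref{special}) with $i=1$ and $C=E_{12}$. Here
$CX=x_{21}E_{11}+x_{22}E_{12}$ and $XC=x_{11}E_{12}+x_{21}E_{22}$. Multiplication
by $x_{ij}$ becomes differentiation of $\hat\Psi$ in the direction $E_{ji}$. At
$\xi=1$ we get
$$
\bigl(t_1(E_{11})\dot\sigma_0(E_{12})+t_1(E_{12})\dot\sigma_0(E_{22})\bigr)\Lambda
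=\Lambda\bigl(\dot\sigma_0(E_{11})t_1(E_{12})+\dot\sigma_0(E_{12})t_1(E_{22})\bigr).
$$
Let $j\ge1$ and $w=t_1(E_{12})v_j$. This vector is nonzero: otherwise $v_j$
would be annihilated by both $t_1(E_{12})$ and $t_2(E_{12})$, and so would be a
multiple of $v_0$. It is annihilated by $\dot\sigma_0(E_{12})$ and has the weight
of $v_{j-1}$, so it is a multiple of $v_{j-1}$. Also
$\dot\sigma_0(E_{12})t_1(E_{22})v_j=t_1([E_{12},E_{22}])v_j=w$. Applying the
displayed identity to $v_j$, we find
$$
(m-2+j)\,c_j=(n-j)\,c_{j-1}.
$$
Therefore all the $c_j$ are determined by the one with $j=\max(0,2-m)$.
\qed

\begin{prop} \label{upper}
We have $\dim\Hom_\g({\cal W}',{\cal W})\le1+d_1+d_2$.
\end{prop}

\pf
Attach to each $T$ the distribution $u$ of Lemma \ref{away}. On $x>0$ it is a
multiple of $x^{-n}$, so its vanishing there is at most one linear condition on
$T$. If this condition holds, then by (\ref{support}) $\Psi$ vanishes on all
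invertible matrices, and $u$ is supported at $0$. Being homogeneous of degree
$-n$, it is a multiple of $\delta^{(n-1)}$ if $n\ge1$ and is zero otherwise. So
at most $d_1$ further conditions force $u=0$. Then $\Psi$ vanishes near a matrix
of rank one, and by (\ref{support}) the distribution $F\mapsto(TF)(1)$ is
supported at $1$. By Lemma \ref{point}, such $T$ form a space of dimension at
most $d_2$.
\qed

\subsection{Irreducible Submodules}

Complex conjugation $h\mapsto\bar h$ is an automorphism of $G$. For a
Harish-Chandra module $L$, let $L^\vee$ be its contragredient twisted by this
automorphism. If $L$ is irreducible, then $L^\vee\simeq L$ (see \cite{A}).
Indeed, every Cartan subgroup of $G$ is a product of copies of $U(1)$ and of
$\BB C^\times\subset U(1,1)$. It follows that each regular semisimple $h$ is
conjugate to $\bar h^{-1}$, so the two modules have the same character.

\begin{lem} \label{quotient}
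Every irreducible submodule of ${\cal W}$ is a quotient of ${\cal W}'$.
\end{lem}

\pf
It suffices to show that ${\cal W}^\vee\simeq{\cal W}'$, since an inclusion
$L\subset{\cal W}$ then dualizes to a surjection ${\cal W}'\to L^\vee\simeq L$.
Take transposes in the orthonormal monomial bases of $V_p$ and $V_q$. For
$F\in{\cal W}'$ and $Z\in U(2)$ put
$$
F^\sharp(Z)=N(Z)^{m-4}\,\tau_q(Z)\,F(\bar Z)^T\,\tau_p(Z).
$$
If $h\in G$, then
$h=\bigl(\begin{smallmatrix}a^*&-c^*\\-b^*&d^*\end{smallmatrix}\bigr)$, and
therefore $\alpha_Z^*=\tilde Z\delta_ZZ^{-1}$ and
$\delta_Z^*=Z^{-1}\alpha_Z\tilde Z$ on $U(2)$. Substituting these into
(\ref{actions}) gives
$$
(\rho'(\bar h)F)^\sharp(Z)=
\frac{\tau_q(\alpha_Z)\,F^\sharp(\tilde Z)\,\tau_p(\delta_Z)}
{N(\delta_Z)^{3-m}N(\alpha_Z)}.
$$
By the Jacobian formula in (\ref{difference}), the non-degenerate pairing
$\int_{U(2)}\tr(F_1F_2^\sharp)\,d\mu$ on ${\cal W}\times{\cal W}'$ is invariant
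under $\rho(h)\otimes\rho'(\bar h)$.
\qed

\begin{thm} \label{socle}
Let $p,q\ge0$ and $m\ge2$. The modules
${\cal Q}^\epsilon=T^\epsilon({\cal W}')=\M(\Zh^\epsilon\otimes V)$ are
irreducible, they are the only irreducible submodules of ${\cal W}$, and
$$
{\cal W}'/\ker\M\simeq{\cal Q}^+\oplus{\cal Q}^0\oplus{\cal Q}^-.
$$
\end{thm}

\pf
By Proposition \ref{projectors} the sum of the ${\cal Q}^\epsilon$ is direct,
and by Theorem \ref{classification} each of them is nonzero. The image of
$\sum a_\epsilon T^\epsilon=\M\circ\sum a_\epsilon{\cal P}^\epsilon$ is the sum
of those ${\cal Q}^\epsilon$ for which $a_\epsilon\ne0$. By
Lemma \ref{quotient} and Theorem \ref{classification}, every irreducible
submodule of ${\cal W}$ is such an image, so it is one of the
${\cal Q}^\epsilon$. Each ${\cal Q}^\epsilon$ has finite length and contains an
irreducible submodule, which must then be ${\cal Q}^\epsilon$ itself.
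\qed

For $(p,q,m)=(0,0,2)$ this is Theorem 7 of \cite{FL2}, and for $(1,1,2)$ the
decomposition of ${\cal W}'/\ker\M$ is part of the analysis in \cite{FL3}.

\section{Smooth Functions and Separated Poles} \label{smooth}

By the Casselman-Wallach theorem, the operators $T^\epsilon$ extend continuously
to ${\cal C}^\infty(U(2),V)$. So does $\M$, because the $\partial_{ij}$ are
complex combinations of vector fields tangent to $U(2)$. Laurent polynomials
being dense, (\ref{main-eq}) holds for all smooth $F$. In this section we take
$m=2$ and express these extensions by integrals over $U(2)$, separating the
poles in the manner of \cite{FL2,FL3}.

Fix $W\in U(2)$ and $F\in{\cal C}^\infty(U(2),V)$. For $\zeta_1,\zeta_2\in\BB C$
off the unit circle, set
\begin{equation} \label{J}
J(\zeta_1,\zeta_2)=\int_{Z\in U(2)}
\frac{(Z-\zeta_1W)^{-1}\cdot F(Z)\cdot(Z-\zeta_2W)^{-1}}
{N(Z-\zeta_1W)\,N(Z-\zeta_2W)}\,d\mu.
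\end{equation}

\begin{thm}
Let $p,q\ge0$ and $m=2$. For distinct $\zeta_1,\zeta_2$ on the unit circle and
$\epsilon_1,\epsilon_2=\pm1$, the limits
$$
J^{\epsilon_1\epsilon_2}=\lim_{r\to1^-}J(r^{\epsilon_1}\zeta_1,r^{\epsilon_2}\zeta_2)
$$
exist. As $\zeta_1,\zeta_2\to1$ with $\zeta_1\ne\zeta_2$,
$$
J^{++}\to(T^+F)(W),\qquad-(J^{+-}+J^{-+})\to(T^0F)(W),\qquad J^{--}\to(T^-F)(W).
$$
In particular, $J^{++}-J^{+-}-J^{-+}+J^{--}$ tends to $(\M F)(W)$.
\end{thm}

\pf
Substituting $WZ$ for $Z$, we may assume that $W=1$. First let $F$ be a Laurent
polynomial. Denote by $(\gamma,\gamma')$ the integral of the form in (\ref{J})
over $\Gamma(\gamma,\gamma')$. It is a symmetric bilinear function of the
classes of $\gamma$ and $\gamma'$ in $\BB C\setminus\{0,\zeta_1,\zeta_2\}$. Let
$\eta_i$ be a small circle around $\zeta_i$. Moving the contours, we see that
the limits exist and that
$$
J^{\epsilon_1\epsilon_2}=\tfrac12(\gamma,\gamma),\qquad
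\text{where}\quad\gamma=\gamma_-+\sum_{i:\,\epsilon_i=+1}\eta_i.
$$
The number $\frac12(\eta_1,\eta_1)$ is the integral of Proposition \ref{local}
with parameters $(p,0,1)$, applied to the columns of a function holomorphic near
the matrix $\zeta_1\cdot1$. It vanishes because $\M^1_{p,0}=0$. Similarly,
$(\eta_2,\eta_2)=0$. Since $\gamma_+$ is homologous to
$\gamma_-+\eta_1+\eta_2$, we conclude that
\begin{equation} \label{J-cycles}
J^{++}=\tfrac12(\gamma_+,\gamma_+),\qquad
J^{+-}+J^{-+}=(\gamma_+,\gamma_-),\qquad
J^{--}=\tfrac12(\gamma_-,\gamma_-).
\end{equation}
The right hand sides are holomorphic at $\zeta_1=\zeta_2=1$. This proves the
theorem for Laurent polynomials.

To pass to smooth $F$, let $\Pi^p_a(P)$ be the coefficient of $x^ay^{p-a}$ in
$\tau_p(xP+y(1-P))$, and put
$$
g_{ab}(z_1,z_2)=-(z_1-z_2)^2\int_{S^2}
\Pi^p_a(P)\,F\bigl(\Phi(P,z_1,z_2)\bigr)\,\Pi^q_b(P)\,\omega.
$$
The map $F\mapsto g_{ab}$ is continuous from smooth functions on $U(2)$ to smooth
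functions on the torus. By (\ref{Weyl}),
$$
(\gamma,\gamma')=\sum_{a=0}^p\sum_{b=0}^q\frac1{(2\pi i)^2}\oint_\gamma\oint_{\gamma'}
\frac{g_{ab}(z_1,z_2)\,dz_2\,dz_1}
{(z_1-\zeta_1)^{a+1}(z_1-\zeta_2)^{b+1}(z_2-\zeta_1)^{p-a+1}(z_2-\zeta_2)^{q-b+1}},
$$
and $2J(\zeta_1,\zeta_2)$ is the same expression with both contours equal to the
unit circle. For $e,e'\ge1$ and $l\in\BB Z$ we have
$$
\biggl|\oint_{|z|=1}\frac{z^l\,dz}{(z-\zeta)^e(z-\zeta')^{e'}}\biggr|
\le c\,(1+|l|)^{e+e'-1}.
$$
If $\zeta$ and $\zeta'$ lie on the same side of the circle, this follows from
the geometric series, and $c$ depends only on $e$ and $e'$. If they lie on
opposite sides, it follows from partial fractions, and $c$ depends also on a
lower bound for $|\zeta-\zeta'|$. In the limit, the first case gives the same
bound for the integrals over $\gamma_\pm$, uniformly in $|\zeta|=|\zeta'|=1$.

Now expand $g_{ab}$ in a Fourier series. For fixed $\zeta_1\ne\zeta_2$ and $r$
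near $1$, the functionals $F\mapsto J(r^{\epsilon_1}\zeta_1,r^{\epsilon_2}\zeta_2)$
are equicontinuous on ${\cal C}^\infty(U(2),V)$. The right hand sides of
(\ref{J-cycles}) are equicontinuous as $\zeta_1,\zeta_2$ range over the whole
circle. Hence the existence of the limits, the identities (\ref{J-cycles}) and
the convergence as $\zeta_1,\zeta_2\to1$ all extend from Laurent polynomials to
smooth functions.
\qed

Thus the regularized expression for the middle component equals, by
(\ref{J-cycles}), an integral over $C^0$. The restrictions on the way the two
poles may merge (see Subsection 8.2 of \cite{FL3}) disappear once the
integration is moved from $U(2)$ to this cycle.

\end{document}
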